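\documentclass[11pt]{article}

\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Z{\mathbb Z}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{A short proof of the integrality criterion for Seshadri constants on products of two isogenous elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $E_1$ and $E_2$ be isogenous elliptic curves without complex multiplication, and let $d$ be the least degree of an isogeny between them.
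Schmidt proved that the Seshadri constants on $E_1\times E_2$ are all integers exactly when $d\le 2$.
We give a short proof from textbook facts, which needs neither a classification of the elliptic curves on the surface nor Pell divisors or Kummer surfaces.
For $d\le2$ an automorphism turns any ample class into a non-negative combination of two fibers and a graph.
For $d\ge3$ a perfect square between $2d$ and $4d$ leads, through the adjunction formula, to a non-integer Seshadri constant.
\end{abstract}

\section*{Introduction}

The local positivity of an ample line bundle $L$ at a point $x$ of a smooth projective variety is measured by its \emph{Seshadri constant}
\[
   \eps(L,x)=\inf_{C}\frac{L\cdot C}{\mult_x C}\,,
\]
where $C$ runs through the irreducible curves containing $x$.
On an abelian variety translations allow us to take $x=0$, and we write $\eps(L)$.
A curve that attains the infimum is said to \emph{compute} $\eps(L)$.

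Bauer and Schulz \cite{BSch} showed that if $E$ is an elliptic curve without complex multiplication, then every Seshadri constant on $E\times E$ is computed by an elliptic curve, and so is an integer.
Bauer, Grimm and Schmidt \cite{BGS} related integrality to elliptic curves on arbitrary abelian surfaces, and they settled the case of self-products with complex multiplication.
Schmidt then obtained the following result (see also his thesis \cite{Sch21}).

\begin{introtheorem}[{\cite[Thm.~1]{Sch19}}]\label{main}
Let $E_1$ and $E_2$ be isogenous elliptic curves without complex multiplication, and let $d$ be the least degree of an isogeny $E_1\to E_2$.
Then $\eps(L)\in\Z$ holds for every ample line bundle $L$ on $E_1\times E_2$ if and only if $d\in\{1,2\}$.
\end{introtheorem}

The proof in \cite{Sch19}, which is the only one known to us, determines the classes of all elliptic curves on the surface.
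This turns the question into one about the values of binary quadratic forms divided by certain greatest common divisors, and both directions are then decided by case distinctions.
Two further results lead back to Seshadri constants.
For $d\le2$ this is an argument from \cite{BSch} which excludes non-elliptic curves.
For $d\ge3$ it is \cite[Thm.~2]{BGS}, whose proof uses Pell divisors, $(-2)$-curves on the Kummer surface, and the parities of symmetric divisors at the sixteen half-periods.

Our proof uses neither the quadratic form problem nor these two results. It has three steps.
\begin{itemize}
\item
If an irreducible curve $C$ has multiplicity $m\ge2$ at the origin and $L\cdot C<m\sqrt{L^2}$, then the Seshadri constant of $\mathcal O(C)$ lies strictly between $m-1$ and $m$ (Prop.~\ref{singular}).
\item
For $d\le2$, an ample bundle of least degree in its orbit under automorphisms has its Seshadri constant computed by a fiber of a projection (Thm.~\ref{small}).
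\item
For all $d\ge3$, a single formula gives an ample bundle $L$ such that $\sqrt{L^2}$ is irrational and smaller than the degree of every curve (Prop.~\ref{bundle}).
\end{itemize}
The last two statements also contain the refinements of Thm.~\ref{main} given in \cite[Sect.~3]{Sch19}: elliptic curves compute all Seshadri constants when $d\le2$, whereas for $d\ge3$ some ample bundle $L$ has no elliptic curve of degree at most $\sqrt{L^2}$.

Several ingredients come from earlier work.
In the first step, the fact that $C$ computes its own Seshadri constant is \cite[Prop.~1.2]{BSch}, and the idea of testing integrality on $\mathcal O(C)$ is from \cite{BGS}.
We observe that a well-known genus bound (see \cite{BSz} and \cite[Prop.~3.1]{BF}) then finishes the argument at once.
The second step is a geometric form of Lagrange--Gauss reduction, followed by the multiplicity estimate of \cite[Ex.~2.1]{BSch} and \cite[Prop.~1.2]{Sch19}.
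For $d=1$, a related decomposition of the ample cone under isometries appears in \cite{Sch22}.
The third step borrows from \cite[Prop.~4.3]{BGS} the device of a class whose intersection numbers share a large factor.
We perturb this class so that its self-intersection becomes $2$ modulo $4$, which removes the case-by-case exclusion of perfect squares needed in \cite{BGS} and \cite{Sch19}.
Whatever we use from these papers is proved again below.

The ground field is $\mathbb C$.
We write $X=E_1\times E_2$ with $E_1$, $E_2$ and $d$ as in Thm.~\ref{main}, and we choose an isogeny $\varphi:E_1\to E_2$ of degree $d$.
Automorphisms are understood to fix the origin, and $\equiv$ denotes numerical equivalence.

\section{Preliminaries}

Besides the adjunction and genus formulas, we use four standard facts about an abelian surface with an ample line bundle $L$.
\begin{itemize}
\item[(a)] $\eps(L)\le\sqrt{L^2}$ \cite[Prop.~5.1.9]{Laz}.
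\item[(b)] Every divisor $D$ satisfies the Hodge index inequality $L^2\,D^2\le(L\cdot D)^2$ \cite[Sect.~V.1]{Har}.
\item[(c)] A divisor $D$ with $D^2>0$ and $L\cdot D>0$ is ample \cite[Cor.~4.3.3]{BL}.
\item[(d)] If an irreducible curve $C$ is not a component of an effective divisor $D$, then $D\cdot C\ge\mult_0D\cdot\mult_0C$ \cite[Cor.~12.4]{Ful}.
\end{itemize}
We also need the classical description of correspondences \cite[Thm.~11.5.1]{BL}.
\begin{itemize}
\item[(e)] The quotient of $\Pic(X)$ by the subgroup generated by pull-backs from the two factors is isomorphic to $\Hom(E_1,E_2)$, with the graph of $f$ corresponding to $f$.
\end{itemize}

Let $F_1=\{0\}\times E_2$ and $F_2=E_1\times\{0\}$, and let $\Delta_+$ and $\Delta_-$ be the graphs of $\varphi$ and $-\varphi$.
The class $H=F_1+F_2$ is ample.
As in \cite{Sch19}, we put $\nabla=\Delta_+-dF_1-F_2$.

\begin{lemma}\label{lattice}
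The classes $F_1,F_2,\nabla$ generate $\NS(X)$, and their intersection matrix is
\[
   \begin{pmatrix}0&1&0\\ 1&0&0\\ 0&0&-2d\end{pmatrix}.
\]
Moreover, $\Delta_\pm\equiv dF_1+F_2\pm\nabla$.
\end{lemma}

\begin{proof}
Composition with the dual of $\varphi$ embeds $\Hom(E_1,E_2)$ into $\End(E_1)=\Z$.
So this group is cyclic, and $\varphi$ generates it because its degree is minimal.
By (e), the classes $F_1,F_2,\Delta_+$ generate $\NS(X)$, and $\Delta_++\Delta_-$ is a combination of $F_1$ and $F_2$.
The four curves are elliptic, so they have self-intersection $0$.
The degrees of the two projections on these curves give
\[
   F_1\cdot F_2=F_1\cdot\Delta_\pm=1,\qquad F_2\cdot\Delta_\pm=d\,.
\]
This yields the matrix, as well as $\Delta_++\Delta_-\equiv2dF_1+2F_2$ and hence the last assertion.
\end{proof}

\section{Singular submaximal curves}

An irreducible curve $C$ through the origin is called \emph{submaximal} for an ample line bundle $L$ if $L\cdot C<\mult_0C\cdot\sqrt{L^2}$.
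The following proposition will be our source of non-integer Seshadri constants.

\begin{proposition}\label{singular}
Let $L$ be an ample line bundle on an abelian surface $A$, and let $C$ be a submaximal curve for $L$ with $m=\mult_0C\ge2$.
Then $\mathcal O_A(C)$ is ample, and
\[
   m-1<\eps(\mathcal O_A(C))<m\,.
\]
\end{proposition}

\begin{proof}
Let $g$ be the genus of the normalization $\widetilde C$ of $C$.
As $A$ contains no rational curves, $g\ne0$.
If $g$ were $1$, then $\widetilde C\to A$ would be a homomorphism followed by a translation, and its image $C$ would be smooth.
Hence $g\ge2$.
A point of multiplicity $m$ contributes at least $m(m-1)/2$ to $p_a(C)-g$ \cite[Sect.~V.3]{Har}, so adjunction gives
\[
   C^2=2p_a(C)-2\ge m(m-1)+2\,.
\]
In particular $C$ is ample by (c).
On the other hand, (b) gives $C^2\le(L\cdot C)^2/L^2<m^2$.
Therefore
\[
   m-1<\frac{C^2}{m}<m\,.
\]
By (d), every other irreducible curve $C'$ through the origin has $C\cdot C'/\mult_0C'\ge m$.
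So $\eps(\mathcal O_A(C))=C^2/m$.
\end{proof}

\section{Integrality of Seshadri constants on $X$}

We now prove the two directions of Thm.~\ref{main}, beginning with $d\le2$.

\begin{theorem}\label{small}
Let $d\le2$, and let $L$ be an ample line bundle on $X$.
Then $\eps(L)$ is computed by an elliptic curve. In particular, it is an integer.
\end{theorem}

\begin{proof}
The assertion does not change when $L$ is replaced by $\psi^*L$ for an automorphism $\psi$ of $X$.
The numbers $\psi^*L\cdot H=L\cdot\psi(H)$ are positive integers, so we may assume that $L\cdot H$ is the least of them.
Since dual isogenies have equal degrees, interchanging $E_1$ and $E_2$ does not affect $d$.
So we may also assume that $L\cdot F_1\le L\cdot F_2$.

The automorphisms $(x,y)\mapsto(x,y\pm\varphi(x))$ map $F_1$ to itself and $F_2$ to $\Delta_\pm$.
The minimality of $L\cdot H$ therefore gives
\begin{equation}\label{order}
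   L\cdot F_1\le L\cdot F_2\le L\cdot\Delta_\pm\,.
\end{equation}
Write $L\equiv aF_1+bF_2+c\nabla$.
By Lemma~\ref{lattice}, the inequalities \eqref{order} read $b\le a\le a+d(b\mp2c)$, that is,
\[
   2|c|\le b\le a\,.
\]
Let $\Delta=\Delta_+$ if $c\ge0$ and $\Delta=\Delta_-$ otherwise. Then $L$ is numerically equivalent to
\[
   D=(a-d|c|)\,F_1+(b-|c|)\,F_2+|c|\,\Delta\,.
\]
Because $d\le2$, all three coefficients are non-negative. So $D$ is effective, and
\[
   \mult_0D=(a-d|c|)+b\ge b\,.
\]
By (d), every irreducible curve $C$ through the origin other than $F_1,F_2,\Delta$ satisfies $L\cdot C/\mult_0C\ge b$.
By \eqref{order} the same holds for these three smooth curves, with equality for $F_1$.
Hence $\eps(L)=L\cdot F_1$.
\end{proof}

For the other direction we construct a line bundle whose submaximal curves are all singular at the origin.

\begin{proposition}\label{bundle}
Let $d\ge3$, and let $k$ be the largest integer with $k^2<4d$. Then
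\[
   L=\mathcal O_X\bigl((8d+1)H+4k\nabla\bigr)
\]
is ample, $\sqrt{L^2}$ is irrational, and $L\cdot C>\sqrt{L^2}$ for every curve $C\subset X$.
\end{proposition}

\begin{proof}
As $d\ge3$, we have $k\ge3$ and hence $4d\le(k+1)^2<2k^2$. Thus
\begin{equation}\label{square}
   2d<k^2<4d\,.
\end{equation}
The class $M=2dH+k\nabla$ has $M\cdot H=4d$ and $M^2=2d(4d-k^2)$.
By \eqref{square},
\[
   0<M^2\le2d(2d-1)\,.
\]
So $M$ is ample by (c), and then so is $L\equiv4M+H$.
The intersection numbers of $M$ with the generators $F_1,F_2,\nabla$ of $\NS(X)$ are $2d$, $2d$ and $-2dk$.
For every curve $C$, the number $M\cdot C$ is therefore a positive multiple of $2d$, and so
\[
   L\cdot C=4\,M\cdot C+H\cdot C\ge8d+1\,.
\]
On the other hand,
\[
   L^2=16M^2+32d+2\le64d^2+2<(8d+1)^2\,.
\]
Finally, $L^2=16M^2+32d+2$ is congruent to $2$ modulo $4$, so it is not a square.
\end{proof}

\begin{theorem}\label{large}
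Let $d\ge3$. Then the Seshadri constant of some ample line bundle on $X$ is not an integer.
\end{theorem}

\begin{proof}
Take $L$ as in Prop.~\ref{bundle}.
If $\eps(L)$ is not an integer, we are done.
Otherwise $\eps(L)<\sqrt{L^2}$ by (a), since $\sqrt{L^2}$ is irrational.
By the definition of $\eps(L)$ there is then a submaximal curve $C$ for $L$.
From $L\cdot C>\sqrt{L^2}$ we get $\mult_0C\ge2$.
By Prop.~\ref{singular}, the bundle $\mathcal O_X(C)$ is ample and its Seshadri constant is not an integer.
\end{proof}

Theorems~\ref{small} and~\ref{large} together prove Thm.~\ref{main}.

\begin{remark}
Prop.~\ref{singular} also gives a short proof of \cite[Thm.~2]{BGS}.
The non-trivial half of that theorem says that if all Seshadri constants on an abelian surface are integers and $\eps(L)<\sqrt{L^2}$, then an elliptic curve computes $\eps(L)$.
Indeed, all submaximal curves for $L$ then have multiplicity $1$ at the origin, so one of least degree, say $C$, computes $\eps(L)$.
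By (b) we have $C^2<1$, hence $p_a(C)\le1$, and $C$ is elliptic because it is not rational.
\end{remark}

\end{document}
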